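\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathbf{A}}

\title{A One-Partition Proof of the Feedback Bound for Collision-Free Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base station knows which $k$ of its $n$ users are active and must broadcast one message that sends them to $k$ distinct slots. How short can this message be? Kang and Yu proved that its entropy need not exceed $(k+1)\log(e)$ bits, for every $n$ and every activity distribution. Their proof, like the shorter ones that followed, analyzes the first success in a long sequence of partitions of the users. This paper gives a proof that uses one partition and one application of the chain rule. The worst-case rate $R$ is shown to satisfy $R\le h(q)+(1-q)R$ for some $q\ge k!/k^k$, where $h$ is the binary entropy function, and solving for $R$ gives $R\le k\log(e)$. The same argument determines the variable-length rate to within $\log(e)$ bits for any number of users and slots. Short proofs of the classical converse and fixed-length bounds are included.
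\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} scheduled massive random access, a base station (BS) first detects which $k$ of its $n$ users have data to send. It then broadcasts a feedback message, from which each active user, knowing only its own index, selects one of $b$ slots. The question is how much feedback is needed to prevent collisions. The basic case is $b=k$.

Naming the active users one after another costs $k\log(n)$ bits. Kang and Yu \cite{KY} showed that the dependence on $n$ can be removed altogether. Their main theorem \cite[Theorem 2]{KY} bounds the minimum entropy of the feedback, under the worst activity distribution, by
\begin{equation}\label{eq:KY}
R_v^*(n,k)\le (k+1)\log(e),\qquad 1\le k\le n.
\end{equation}
They also show that $\log(e)$ bits per user are essentially necessary when $k\ll n$, and that a fixed-length message costs a further $\Theta(\log\log(n))$ bits for fixed $k$. The fixed-length results go back to work on perfect hashing and hypergraph covering \cite{Mehlhorn,FK,Snir}.

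The existing routes to \eqref{eq:KY} build a list of partitions of the users, at random \cite{KY,SAY,ST} or greedily \cite{LZ1,LZ2}, and study the position of the first partition that separates the active users. This paper shows that no list is needed. A single partition separates the active users with some probability $q\ge k!/k^k$. When it fails, the BS faces the same scheduling problem under a conditional distribution, and that problem costs at most $R_v^*$, because $R_v^*$ is the worst case over all distributions. Hence
\begin{equation}\label{eq:idea}
R_v^*\le h(q)+(1-q)R_v^*,
\end{equation}
and \eqref{eq:KY} follows by rearranging. The complete proof consists of Lemma~\ref{lem:one} and Theorem~\ref{thm:main}.

Section~\ref{sec:setup} states the problem and compares this argument with the earlier ones. Sections~\ref{sec:upper} and~\ref{sec:lower} treat achievability and the converse for $b=k$, and together recover all four rate bounds of \cite{KY} for that case. Section~\ref{sec:general} allows $b\ne k$.

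We write $[n]=\{1,\dots,n\}$, $\binom{[n]}{k}$ for the set of its $k$-element subsets, and $n^{\underline{k}}=n(n-1)\cdots(n-k+1)$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$. Entropy is denoted by $H(\cdot)$, and $h(q)=-q\log(q)-(1-q)\log(1-q)$. The companion bounds, but not Theorem~\ref{thm:main}, use Stirling's estimate \cite{Robbins}: for every integer $k\ge1$,
\begin{equation}\label{eq:stirling}
\sqrt{2\pi k}\le \frac{k!\,e^k}{k^k}\le \sqrt{2\pi k}\,e^{\frac{1}{12k}}.
\end{equation}

\section{Feedback Codes for Scheduling}\label{sec:setup}

\subsection{Problem Formulation}

We use the model of \cite{KY}. An \emph{activity pattern} is a set $\A\in\binom{[n]}{k}$. A feedback code consists of an encoder and one decoder per user,
\begin{equation}
f:\binom{[n]}{k}\to[T],\qquad g_i:[T]\to[b],\quad i\in[n].
\end{equation}
An active user $i$ transmits in slot $g_i(f(\A))$. Put $m=\lceil k/b\rceil$, so that $m=1$ when $b\ge k$. The code is \emph{collision-free} if, for every pattern, no slot receives more than $m$ active users.

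The minimum fixed-length rate $R_f^*(n,k,b)$ is the least value of $\log(T)$ over collision-free codes. For a distribution $Q$ on patterns, let $R(Q)$ be the least value of $H(f(\A))$ over collision-free codes, where $\A\sim Q$. The code may depend on $Q$, but it is deterministic and must serve all patterns, including those of probability zero. The minimum variable-length rate is
\begin{equation}\label{eq:Rv}
R_v^*(n,k,b)=\sup_Q R(Q).
\end{equation}
The argument $b$ is omitted when $b=k$.

\subsection{Reformulation via Partitions}\label{sec:partitions}

\begin{defn}
A \emph{partition}, or hash function, is a map $x:[n]\to[b]$. It \emph{covers} a pattern $\A$ if it sends at most $m$ elements of $\A$ to each slot.
\end{defn}

A message $t$ specifies the partition $i\mapsto g_i(t)$. Merging messages that specify the same partition increases neither their number nor their entropy. From now on, a \emph{code} is therefore a map $f$ that assigns to each pattern a partition covering it.

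Codes exist, and there are finitely many. Thus $R(Q)$ is a minimum of finitely many continuous functions on the probability simplex, and the supremum in \eqref{eq:Rv} is finite and attained. We call a maximizer a \emph{worst-case distribution}.

\subsection{Two-User Example}

For $k=b=2$, a distribution $Q$ is a weighted graph on $[n]$, and a partition covers the edges of a cut. Some cut carries at least half of the weight. The BS spends one bit to say whether this cut works. If it does not, which happens with probability at most $1/2$, the BS uses the best code for the remaining edges. So $R_v^*\le 1+\frac12R_v^*$, that is, $R_v^*\le2$. This is the constant obtained in \cite{KY} from binary expansions of the user indices under uniform activity.

\subsection{Random and Greedy Codebooks}

Let $p=k!/k^k$. Three earlier arguments lead to the bound $\log(1/p)+\log(e)$.

\subsubsection{Finite Random Codebook}
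Kang and Yu \cite{KY} draw enough independent partitions to cover every pattern with probability $1-\epsilon$. They bound the average entropy of the first successful index using Jensen's inequality and a truncated geometric law, discard the incomplete codebooks, and let $\epsilon\to0$.

\subsubsection{Infinite Random Codebook}
Song, Attiah and Yu \cite{SAY} use an infinite independent sequence, which makes the index exactly geometric. Song and Telatar \cite[Section III-A]{ST} write this out for perfect hashing, and theirs is the shortest earlier proof known to us. It assumes common randomness. To deduce \eqref{eq:KY}, one also conditions the entropy on the sequence, checks that almost every sequence covers all patterns, and selects a realization that both covers them and has at most the average entropy.

\subsubsection{Greedy Codebook}
Liao and Zhang \cite{LZ1,LZ2} treat a related downlink problem with uniform inputs, by a method that carries over to scheduling. They choose codewords greedily, show that the uncovered mass decays geometrically, and sum these tails to bound the mean index. They then use the fact that the geometric law has the largest entropy for a given mean. An additive $\log(e)$ also appears in the analysis of greedy minimum entropy set cover by Cardinal, Fiorini and Joret \cite{CFJ}.

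The proof below shares with these arguments the computation of $p$ and the final estimate $\ln(1+u)\le u$. Its averaging step is the standard one for covering problems \cite{Lovasz}, and the equation $H=h(p)+(1-p)H$ is a familiar way to compute the entropy of a geometric variable. The step that we have not seen in earlier work is to apply this recursion, as an inequality, to the unknown optimum $R_v^*$ itself. This removes the sequence of partitions, the distribution of the index, the proof that the sequence covers every pattern, and the selection of a good codebook.

\section{Achievable Feedback Rate for $b=k$}\label{sec:upper}

\subsection{A Single Partition}

Both achievability bounds rest on the following observation.

\begin{lem}\label{lem:one}
For every distribution $Q$, some partition covers $\A\sim Q$ with probability at least $p=k!/k^k$.
\end{lem}

\begin{IEEEproof}
A uniformly random map $[n]\to[k]$ is injective on any fixed pattern with probability $p$. Hence the probability that $x$ covers $\A\sim Q$, averaged over all partitions $x$, equals $p$.
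\end{IEEEproof}

Since $1+u\le e^u$, the number $p$ satisfies
\begin{equation}\label{eq:p}
\frac1p=\frac{k^k}{k!}=\prod_{j=1}^{k-1}\left(1+\frac1j\right)^{j}\le e^{k-1}.
\end{equation}

\subsection{Fixed-Length Code}

We first recover \cite[Proposition 1]{KY} by the classical greedy covering argument. The variable-length result does not depend on it.

\begin{prop}\label{prop:fixed}
For $1\le k\le n$,
\begin{equation}
R_f^*(n,k)\le k\log(e)+\log\left(1+\ln\frac nk\right)+\frac12\log\frac{k}{2\pi}.
\end{equation}
\end{prop}

\begin{IEEEproof}
Let $N=\binom nk$. Apply Lemma~\ref{lem:one} repeatedly, each time to the uniform distribution on the patterns not yet covered. After $t$ steps at most $N(1-p)^t\le Ne^{-pt}$ patterns remain, so none remains once $t>\ln(N)/p$. This gives a code with $T\le 1+\ln(N)/p\le\ln(eN)/p$ messages. By \eqref{eq:p}, $eN\le en^k/k!\le(en/k)^k$. By \eqref{eq:stirling}, $1/p\le e^k/\sqrt{2\pi k}$. Therefore $T\le e^k\sqrt{k/(2\pi)}\,(1+\ln(n/k))$.
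\end{IEEEproof}

\subsection{Variable-Length Code}

We now prove the main theorem.

\begin{thm}\label{thm:main}
For $1\le k\le n$,
\begin{equation}\label{eq:main}
R_v^*(n,k)\le\log\left(\frac{k^k}{k!}\right)+\log(e)\le k\log(e).
\end{equation}
In particular, \eqref{eq:KY} holds: one nat per active user suffices, whatever the number of users and the activity distribution.
\end{thm}

\begin{IEEEproof}
Write $R=R_v^*(n,k)$ and let $\A$ have a worst-case distribution. By Lemma~\ref{lem:one}, some partition $x$ covers $\A$ with probability $q\ge p$. Let $Z$ be the indicator of this event.

If $q=1$, a code that sends $x$ whenever it covers the pattern has zero entropy, so $R=0$. Otherwise, take a code that is optimal for the distribution of $\A$ given $Z=0$. Its entropy under that distribution is at most $R$, by \eqref{eq:Rv}. Change its output to $x$ on every pattern that $x$ covers, and call the resulting code $f$. Then $H(f(\A)\mid Z=1)=0$ and $H(f(\A)\mid Z=0)\le R$, so
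\begin{align}
R\le H(f(\A))&\le H(Z)+H(f(\A)\mid Z)\nonumber\\
&\le h(q)+(1-q)R.\label{eq:recursion}
\end{align}
Solving for $R$ and using $\ln(1+u)\le u$ gives
\begin{align}
R\le\frac{h(q)}{q}
&=\log\frac1q+\frac{1-q}{q}\log\left(1+\frac{q}{1-q}\right)\nonumber\\
&\le\log\frac1p+\log(e).\label{eq:solve}
\end{align}
The second inequality in \eqref{eq:main} is \eqref{eq:p}.
\end{IEEEproof}

The middle expression in \eqref{eq:main} also appears in \cite{KY}. The improvement from $k+1$ to $k$ comes only from estimating it by \eqref{eq:p}.

The worst-case distribution is a convenience and can be avoided. For any $Q$, the same steps give either $R(Q)=0$ or
\begin{equation}
R(Q)\le q\log(e/p)+(1-q)R(Q'),
\end{equation}
where the conditional distribution $Q'$ has smaller support than $Q$. Induction on the size of the support then gives $R(Q)\le\log(e/p)$. Unrolling this induction produces a greedy code, so the argument is also constructive.

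\section{Converse for $b=k$}\label{sec:lower}

For completeness, we prove the two lower bounds \cite[Theorem 3 and Proposition 2]{KY}. The arguments are those used there, namely the volume bound \cite{FK} and Snir's bound \cite{Snir}, and no novelty is claimed for them.

\begin{thm}\label{thm:converse}
For $1\le k\le n$, both $R_v^*(n,k)$ and $R_f^*(n,k)$ are at least
\begin{equation}
k\log(e)-\frac12\log(2\pi k)-\frac{\log(e)}{12k}-\log\frac{n^k}{n^{\underline{k}}}.
\end{equation}
Thus the coefficient $\log(e)$ in Theorem~\ref{thm:main} cannot be lowered.
\end{thm}

\begin{IEEEproof}
A partition with classes of sizes $n_1,\dots,n_k$ covers $n_1\cdots n_k\le(n/k)^k$ patterns. If $\A$ is uniform, each message of any code therefore has probability at most $(n/k)^k/\binom nk=p\,n^k/n^{\underline{k}}$. Hence
\begin{equation}
\log(T)\ge H(f(\A))\ge\log\frac1p-\log\frac{n^k}{n^{\underline{k}}},
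\end{equation}
and \eqref{eq:stirling} gives the stated form.
\end{IEEEproof}

\begin{prop}\label{prop:snir}
For $2\le k\le n$,
\begin{equation}
R_f^*(n,k)\ge\log\log\left(\frac{n}{k-1}\right)+\log(k)-1.
\end{equation}
Thus the growth in $n$ in Proposition~\ref{prop:fixed} is unavoidable.
\end{prop}

\begin{IEEEproof}
Start with all $n$ users and go through the $T$ partitions of a code. For each partition, delete the remaining users in the slot that holds the fewest of them. At least $n(1-1/k)^T$ users survive. Every partition sends the survivors to at most $k-1$ slots, so it covers no pattern made of survivors. As all patterns are covered, $n(1-1/k)^T\le k-1$. By convexity, $-\log(1-u)\le2u$ on $[0,\frac12]$. Hence $T\ge\frac k2\log\frac{n}{k-1}$.
\end{IEEEproof}

\section{Feedback Rate for $b\neq k$}\label{sec:general}

The number of slots enters \eqref{eq:recursion} and \eqref{eq:solve} only through the constant $p$ of Lemma~\ref{lem:one}. Using the best possible constant makes the upper bound match the volume bound up to $\log(e)$ bits, with no assumption that $n$ is large. The proofs for this section are in the appendix.

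\begin{thm}\label{thm:general}
For $1\le k\le n$ and $b\ge1$, let $\rho$ be the largest fraction of all patterns that one partition covers. Then
\begin{equation}
\log\frac1\rho\le R_v^*(n,k,b)\le\log\frac1\rho+\log(e).
\end{equation}
\end{thm}

Estimating $\rho$ gives bounds that do not involve $n$.

\begin{thm}\label{thm:explicit}
Let $1\le k\le n$. If $b>k$, then
\begin{equation}\label{eq:more}
R_v^*(n,k,b)\le(k+1)\log(e)+(b-k)\log\left(1-\frac kb\right).
\end{equation}
If $b\le k$ and $m=\lceil k/b\rceil$, then
\begin{equation}\label{eq:fewer}
R_v^*(n,k,b)\le b\left(\frac12\log(2\pi m)+\frac{\log(e)}{12m}\right).
\end{equation}
\end{thm}

These imply the other two variable-length achievability results \cite[Theorems 4 and 7]{KY}, which have one more bit in \eqref{eq:more} and the factor $b+1/m$ in place of $b$ in \eqref{eq:fewer}.

\section{Conclusions}

The feedback bound of Kang and Yu can be proved without analyzing a codebook. One partition serves the active users with probability at least $k!/k^k$, and what remains is another instance of the same problem. Because the rate is a worst case over distributions, it bounds the cost of that instance too. The resulting linear inequality gives $\log(e)$ bits per active user for $b=k$, and the optimal variable-length rate to within $\log(e)$ bits for every $b$.

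\appendix

\subsection{Proof of Theorem~\ref{thm:general}}

Under uniform activity every message has probability at most $\rho$, which gives the lower bound.

For the upper bound, let $x$ cover a fraction $\rho$ of the patterns, and let $\pi$ be a uniformly random permutation of $[n]$. For any fixed pattern $\A$, the set $\pi(\A)$ is a uniform pattern, so $x\circ\pi$ covers $\A$ with probability $\rho$. By averaging, Lemma~\ref{lem:one} holds for $b$ slots with $\rho$ in place of $p$. The proof of Theorem~\ref{thm:main}, up to and including \eqref{eq:solve}, now applies with the same replacement. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:explicit}}

Let $p_b$ be the probability that $k$ balls, thrown independently and uniformly into $b$ bins, leave at most $m$ balls in every bin. A uniformly random partition covers each pattern with probability $p_b$. Hence $\rho\ge p_b$, and Theorem~\ref{thm:general} gives $R_v^*(n,k,b)\le\log(e/p_b)$.

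If $b>k$, then $p_b=\prod_{j=0}^{k-1}(1-j/b)$. Since $-\ln(1-u/b)$ increases with $u$,
\begin{align}
\ln\frac1{p_b}&\le-\int_0^k\ln\left(1-\frac ub\right)du\nonumber\\
&=k+(b-k)\ln\left(1-\frac kb\right),
\end{align}
which proves \eqref{eq:more}.

If $b\le k$, raising the number of balls from $k$ to $mb$ can only lower the probability of success, so $p_b\ge(mb)!/\big(b^{mb}(m!)^b\big)$. Inequality \eqref{eq:p}, with $mb$ in place of $k$, reads $(mb)!\ge e\,(mb/e)^{mb}$. Together with \eqref{eq:stirling}, this yields
\begin{equation}
\frac{e}{p_b}\le\left(\frac{m!\,e^m}{m^m}\right)^{b}\le\left(\sqrt{2\pi m}\,e^{\frac1{12m}}\right)^{b},
\end{equation}
which proves \eqref{eq:fewer}. \hfill$\blacksquare$

\end{document}
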